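\documentclass[reqno]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,titlesec,parskip}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{ltheorem}{Theorem}
\renewcommand{\theltheorem}{\Alph{ltheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\titleformat{\subsection}[runin]{\bfseries}{}{0pt}{}[.]
\setlist[enumerate]{label={\rm(\roman*)},leftmargin=1cm}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\CDc}{\mathrm{CD}}
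\newcommand{\eps}{\varepsilon}

\title{The norm of the Riesz transform on semigroup H\"older classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gonz\'alez-P\'erez proved that the Riesz transform of a Markovian semigroup with $\Gamma^2\ge0$ is bounded on the semigroup H\"older classes of order $0<\alpha<1$. We compute the best constant in this theorem, for every order of smoothness, and obtain an asymptotically sharp reverse inequality under a dimension bound. For real functions on any complete manifold with nonnegative Ricci curvature, we show that the norm is exactly $\sec^{2-\alpha}\big(\frac{\pi}{4-2\alpha}\big)$. We also determine which Markovian semigroups have a bounded Riesz transform on these classes: they are those satisfying a Landau--Kolmogorov inequality.

\vskip5pt
\noindent\textbf{Keywords.} Riesz transforms; best constants; Markovian semigroups; H\"older classes; von Neumann algebras.
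\end{abstract}

\section*{Introduction}

A bounded function on $\RR^n$ is H\"older continuous of order $0<\alpha<1$ exactly when the vertical derivative of its harmonic extension is $O(s^{\alpha-1})$ at height $s$, see \cite[Chapter V]{St}. This description does not mention the metric. Gonz\'alez-P\'erez \cite{GP} used it to define the H\"older classes $\Lambda^\circ_\alpha$ of a Markovian semigroup $T_t=e^{-tA}$ on a von Neumann algebra $\M$. Let $P_s=e^{-sA^{1/2}}$. For an integer $k\ge1$ and a real number $\alpha<k$, the H\"older seminorm is
\begin{equation}\label{eq:norm}
\|f\|_{\alpha,k}=\sup_{s>0}s^{k-\alpha}\big\|\partial_s^kP_sf\big\|_\infty .
\end{equation}
The Riesz transform is $\R=\delta A^{-1/2}$, where $\delta$ is a gradient, that is, $\langle\delta f,\delta f\rangle$ is the carr\'e du champ $\Gamma[f]$. Since $\partial_sP_sA^{-1/2}=-P_s$, the corresponding seminorm of $\R f$ is
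\begin{equation}\label{eq:Rnorm}
\|\R f\|_{\alpha,k}=\sup_{s>0}s^{k-\alpha}\big\|\Gamma\big[\partial_s^{k-1}P_sf\big]\big\|_\infty^{1/2}.
\end{equation}
If $\delta$ intertwines $T_t$ with $T_t\otimes\mathrm{id}$, as is assumed in \cite{GP}, this is the Hilbert-valued H\"older seminorm used there. On a manifold it is the seminorm given by the Hodge--Poisson semigroup on $1$-forms. We take \eqref{eq:Rnorm} as a definition, so no intertwining is needed. We write $\|\R\|_{\alpha,k}$ for the least $C\in[0,\infty]$ such that $\|\R f\|_{\alpha,k}\le C\|f\|_{\alpha,k}$ on $\M$.

The main theorem of \cite{GP}, proved there in Theorem 3.7, says that $\Gamma^2\ge0$ implies $\|\R\|_{\alpha,1}<\infty$ for $0<\alpha<1$. The proof gives $C/(1-\alpha)$ with an unspecified $C$. Later work of Hong, Jing and Li \cite{HJ,HJL} settled the Campanato description of these classes, and related Lipschitz spaces on infinite-dimensional groups were studied in \cite{BCS}. Here we answer two questions about the Riesz transform itself: what is its norm, and what is the right hypothesis?

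Throughout the paper $\beta=k-\alpha>0$, and $\xi$ is a random variable with the gamma density $Z_\beta^{-1}y^{\beta-1}e^{-y}$ on $(0,\infty)$, where $Z_\beta$ is the normalizing constant. Put
\begin{equation}\label{eq:kappa}
\kappa(\beta)=\Big(\max_{r>0}\ \EE\big[r\xi\,e^{-r^2\xi^2/2}\big]\Big)^{-1}.
\end{equation}

\begin{ltheorem}\label{thm:A}
Let $k\ge1$ and $\alpha<k$.
\begin{enumerate}
\item If $\Gamma^2\ge0$, then for every $f\in\M$
\[
\|\R f\|_{\alpha,k}\le\kappa(k-\alpha)\,\|f\|_{\alpha,k}.
\]
The constant is optimal for every $\alpha$ and $k$, even for real functions and abelian $\M$.
\item If the semigroup satisfies the curvature-dimension condition $\CDc(0,N)$ with $N<\infty$, then also
\[
\|f\|_{\alpha,k}\le\sqrt N\,\kappa(k-\alpha)\,\|\R f\|_{\alpha,k}.
\]
Here $\kappa(k-\alpha)$ cannot be replaced by a smaller number independent of $N$. No reverse inequality follows from $\Gamma^2\ge0$ alone.
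\end{enumerate}
\end{ltheorem}

The usual subordination formula comes from stopping a Brownian motion at $0$. We stop it on a parabola instead, and choose the parabola according to $\beta$. Such stopping times were studied by Shepp \cite{Sh}, and Davis \cite{Da} used them to find best constants in martingale inequalities.

The abelian semigroups that we use to prove optimality have jumps. On manifolds the constant is smaller, and it does not depend on the manifold. Put
\[
\kappa_1(\beta)=\sec^{1+\beta}\Big(\frac{\pi}{2(1+\beta)}\Big).
\]

\begin{ltheorem}\label{thm:B}
Let $M$ be a complete connected Riemannian manifold without boundary, of any dimension $n\ge1$. Let $V\in C^\infty(M)$ satisfy $\Ric+\nabla^2V\ge0$ and let $A=-\mathrm{div}\nabla+\nabla V\cdot\nabla$. On real functions, $\|\R\|_{\alpha,k}\le\kappa_1(k-\alpha)$ for all $k\ge1$ and $\alpha<k$. Moreover, for every such $(M,V)$ and every $0<\alpha<1$, the norm on real functions is
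\[
\big\|\nabla A^{-1/2}\big\|_{\alpha,1}=\sec^{2-\alpha}\Big(\frac{\pi}{4-2\alpha}\Big).
\]
\end{ltheorem}

Thus the full vector Riesz transform has the same norm as the Hilbert transform, which is the case $M=\RR$, $V=0$. On $L^p$ the norm of the Hilbert transform is due to Pichorides \cite{Pi}, and each single Riesz transform on $\RR^n$ has the same norm \cite{IM,BW}. As far as we know, the $L^p$-norm of the vector is still unknown for $p\neq2$. Our proof uses the reflection coupling of Kendall \cite{Ke}, which Cranston \cite{Cr} applied to gradient estimates. We stop it on the boundary of a sector.

The last result replaces the curvature assumption by a necessary and sufficient condition. Let $\D$ be the domain of $A$ in $\M$.

\begin{ltheorem}\label{thm:C}
For any Markovian semigroup the following are equivalent.
\begin{enumerate}
\item $\|\R\|_{\alpha,1}<\infty$ for some $0<\alpha<1$.
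\item $\|\R\|_{\alpha,k}<\infty$ for every $k\ge1$ and every $\alpha<k$.
\item $\|\Gamma[P_sf]\|_\infty^{1/2}\lesssim s^{-1}\|f\|_\infty$ for $f\in\M$ and $s>0$.
\item The Landau--Kolmogorov inequality $\|\Gamma[f]\|_\infty\lesssim\|f\|_\infty\|Af\|_\infty$ holds on $\D$.
\item $\D$ is an algebra and $\|A(fg)\|_\infty\lesssim\|Af\|_\infty\|g\|_\infty+\|f\|_\infty\|Ag\|_\infty$ on $\D$.
\end{enumerate}
\end{ltheorem}

These conditions can fail, so the hypothesis of \cite{GP} cannot simply be dropped. They hold for all sublaplacians on Lie groups of polynomial growth. They are also strictly weaker than the heat gradient bound $\|\Gamma[T_tf]\|_\infty\lesssim t^{-1}\|f\|_\infty^2$. This differs from $L^p$, $1<p<\infty$, where the analogue of (iv) is equivalent to the heat gradient bound, see Coulhon and Duong \cite{CD} and Coulhon and Sikora \cite{CS}. The equivalence of (iii) and (iv) is a Poisson version of that fact. For $L^p$-bounds of $\R$ without curvature assumptions, see \cite{ACDH,CJLL,CDLY}.

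\section{Preliminaries}

\subsection*{Markovian semigroups}
Let $\M$ be a von Neumann algebra with a normal semifinite faithful trace. A Markovian semigroup is a pointwise weak-$*$ continuous semigroup of normal, unital, completely positive maps $T_t$ which are symmetric for the trace. We write $|f|^2=f^*f$, so the Kadison--Schwarz inequality reads $|T_tf|^2\le T_t|f|^2$.

The semigroup $\varphi\mapsto\varphi\circ T_t$ is strongly continuous on $\M_*$. We call its generator $-A_*$, and $A$ is the adjoint of $A_*$. As for any dual semigroup, $f\in\D$ iff $\|f-T_tf\|_\infty=O(t)$. We give $\D$ the graph norm.

The Poisson semigroup is given by the subordination formula
\begin{equation}\label{eq:sub}
P_s=\int_0^\infty\phi_s(t)\,T_t\,dt,\qquad\phi_s(t)=\frac{s}{2\sqrt\pi}\,t^{-3/2}e^{-s^2/4t}.
\end{equation}
It follows that $s\mapsto P_s$ is smooth in operator norm, that $AP_s=\partial_s^2P_s$, and that
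\begin{equation}\label{eq:an}
\|\partial_s^jP_sf\|_\infty\le c_j\,s^{-j}\|f\|_\infty .
\end{equation}
A \emph{Poisson orbit} is a function $h:(0,\infty)\to\M$ with $h(s+r)=P_rh(s)$. It takes values in $\dom(A^2)$, is smooth in graph norm, and satisfies $h''=Ah$. The functions $\partial_s^jP_sf$ are Poisson orbits.

\subsection*{The gradient form}
We need $\Gamma$ on all of $\D$, which may not be an algebra, so we define it weakly. For $f,g\in\D$ and $0\le\varphi\in\dom(A_*)$ let
\[
2\,\Gamma_\varphi(f,g)=\varphi\big((Af)^*g+f^*Ag\big)-(A_*\varphi)(f^*g).
\]
This is the derivative at $t=0$ of $\varphi\big(T_t(f^*g)-(T_tf)^*T_tg\big)$. Hence $\Gamma_\varphi[f]:=\Gamma_\varphi(f,f)\ge0$. Put
\[
\|f\|_\Gamma=\sup\big\{\Gamma_\varphi[f]^{1/2}:\varphi\in\dom(A_*)\text{ is a state}\big\}\in[0,\infty].
\]
This is a supremum of seminorms continuous on $\D$, so it satisfies Minkowski's inequality for Bochner integrals in $\D$. In the Introduction, $\|\Gamma[f]\|_\infty^{1/2}$ means $\|f\|_\Gamma$. The next lemma justifies this.

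\begin{lemma}\label{lem:gamma}
Let $f\in\D$.
\begin{enumerate}
\item $\|f\|_\Gamma<\infty$ iff $|f|^2\in\D$. In that case $\|f\|_\Gamma^2=\|\Gamma[f]\|_\infty$, where $2\Gamma[f]=(Af)^*f+f^*Af-A|f|^2$.
\item If a bounded net $(f_i)$ in $\D$ converges $\sigma$-strongly to $f$, then $Af_i\to Af$ weak-$*$ and $\Gamma_\varphi[f_i]\to\Gamma_\varphi[f]$. In particular $\|f\|_\Gamma\le\liminf\|f_i\|_\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a normal state $\varphi$, the states $\varphi_t=t^{-1}\int_0^t\varphi\circ T_r\,dr$ lie in $\dom(A_*)$ and tend to $\varphi$ as $t\to0$. If $|f|^2\in\D$, then $\Gamma_\psi[f]=\psi(\Gamma[f])$ for all positive $\psi\in\dom(A_*)$, and the formula follows. Conversely,
\[
t^{-1}\big|\varphi\big(|f|^2-T_t|f|^2\big)\big|=\big|(A_*\varphi_t)(|f|^2)\big|\le2\|f\|_\infty\|Af\|_\infty+2\|f\|_\Gamma^2 .
\]
So $\|f\|_\Gamma<\infty$ implies $|f|^2\in\D$.

In (ii), $Af_i\to Af$ weak-$*$ because $\dom(A_*)$ is dense. By Cauchy--Schwarz, $a_i^*(f_i-f)\to0$ weak-$*$ for any bounded net $(a_i)$. Hence $(Af_i)^*f_i\to(Af)^*f$ and $|f_i|^2\to|f|^2$ weak-$*$, which gives the claim.
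\end{proof}

\subsection*{Curvature}
We use the integrated form of the curvature conditions.

\begin{definition}
Let $0<N\le\infty$. The semigroup satisfies $\CDc(0,N)$ if
\begin{equation}\label{eq:CD}
\Gamma_\varphi[T_tf]+\frac{2t}{N}\,\varphi\big(|AT_tf|^2\big)\le\Gamma_{\varphi\circ T_t}[f]
\end{equation}
for all $f\in\D$, $t>0$ and $0\le\varphi\in\dom(A_*)$. By $\Gamma^2\ge0$ we mean $\CDc(0,\infty)$.
\end{definition}

In \cite{GP} the condition is imposed on a \emph{test algebra}: a weak-$*$ dense $*$-subalgebra $\Ss\subset L^1(\M)\cap\M$ invariant under $A^{1/2}$, $T_t$ and $P_s$. On $\Ss$ one sets $2\Gamma^2[f]=\Gamma(Af,f)+\Gamma(f,Af)-A\Gamma[f]$. Our definition covers that setting.

\begin{lemma}\label{lem:test}
If $\Gamma^2[f]\ge N^{-1}|Af|^2$ on a test algebra $\Ss$, then $\CDc(0,N)$ holds.
\end{lemma}

\begin{proof}
For $f\in\Ss$, differentiate $T_r\Gamma[T_{t-r}f]$ against elements of $\dom(A_*^2)$, as in \cite[Proposition 3.1]{GP}. With Kadison--Schwarz this gives
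\[
T_t\Gamma[f]-\Gamma[T_tf]=2\int_0^tT_r\Gamma^2[T_{t-r}f]\,dr\ge\frac{2t}N|AT_tf|^2,
\]
which is \eqref{eq:CD}. Now let $f\in\D$. By Kaplansky's theorem, some net $(g_i)\subset\Ss$ bounded in $\M$ converges $\sigma$-strongly to $f$. For $\eps>0$, the nets $P_\eps g_i$ and $T_tP_\eps g_i$ are bounded in $\D$. By Kadison--Schwarz they converge $\sigma$-strongly to $P_\eps f$ and $T_tP_\eps f$. Lemma \ref{lem:gamma}(ii) and the weak-$*$ lower semicontinuity of $a\mapsto\varphi(|a|^2)$ give \eqref{eq:CD} for $P_\eps f$. Finally, $P_\eps f\to f$ in the norm of $\M$ and stays bounded in $\D$, so the same argument applies as $\eps\to0$.
\end{proof}

We use curvature through the following two bounds. They are well known for diffusions, see \cite{BL,BGL}, and the proof here is the same.

\begin{lemma}\label{lem:heat}
Assume $\CDc(0,N)$ and let $g\in\dom(A^2)$. Then
\[
\|T_tg\|_\Gamma\le\frac{\|g\|_\infty}{\sqrt{2t}}\qquad\text{and, if }N<\infty,\qquad\|AT_tg\|_\infty\le\sqrt N\,\frac{\|g\|_\Gamma}{\sqrt{2t}}.
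\]
\end{lemma}

\begin{proof}
For a state $\varphi\in\dom(A_*)$ we have
\[
\frac{d}{dr}\,\varphi\big(T_r|T_{t-r}g|^2\big)=2\,\Gamma_{\varphi\circ T_r}[T_{t-r}g]\ge2\,\Gamma_\varphi[T_tg].
\]
Integrating over $[0,t]$ gives the first bound. For the second, drop the first term of \eqref{eq:CD}.
\end{proof}

\section{Boundedness of the Riesz transforms}

\subsection*{Subordination along a parabola}
The expectation in \eqref{eq:kappa} is positive and continuous in $r$, and it vanishes at $0$ and $\infty$. Fix a maximizer $r_0$ and put $c=\sqrt2/r_0$.

\begin{lemma}\label{lem:parabola}
For every $s>0$ there is a probability measure $\mu_s$ on $(0,\infty)$ such that, for all $g\in\M$,
\begin{equation}\label{eq:par}
P_sg=\int_0^\infty T_tP_{c\sqrt t}\,g\;d\mu_s(t)
\end{equation}
in the weak-$*$ sense, and
\begin{equation}\label{eq:moment}
\int_0^\infty\frac{(c\sqrt t)^{-\beta}}{\sqrt{2t}}\,d\mu_s(t)=\beta\,\kappa(\beta)\,s^{-\beta-1}.
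\end{equation}
\end{lemma}

\begin{proof}
Let $B$ be a Brownian motion with generator $d^2/dx^2$ started at $s$. Its hitting time $\sigma$ of $0$ has density $\phi_s$. Let $\theta=\inf\{t:B_t=c\sqrt t\}$. By continuity $0<\theta<\sigma$. Let $\mu_s$ be the law of $\theta$. By the strong Markov property, given $\theta=t$, the variable $\sigma-\theta$ has density $\phi_{c\sqrt t}$. So for bounded Borel $F$,
\[
\int_0^\infty F(t)\phi_s(t)\,dt=\int_0^\infty\!\!\int_0^\infty F(t+v)\,\phi_{c\sqrt t}(v)\,dv\,d\mu_s(t).
\]
Taking $F(t)=\varphi(T_tg)$ with $\varphi\in\M_*$ gives \eqref{eq:par}. Taking $F(t)=e^{-\lambda^2t}$ gives
\[
e^{-s\lambda}=\int_0^\infty e^{-\lambda^2t-c\sqrt t\lambda}\,d\mu_s(t),\qquad\lambda>0.
\]
Integrate this identity against $\lambda^\beta d\lambda$. The left side gives $\beta Z_\beta s^{-\beta-1}$. On the right, the substitution $y=c\sqrt t\,\lambda$ gives
\[
\int_0^\infty\lambda^\beta e^{-\lambda^2t-c\sqrt t\lambda}\,d\lambda
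=Z_\beta\,(c\sqrt t)^{-\beta-1}\,\EE\big[\xi e^{-\xi^2/c^2}\big]
=\frac{Z_\beta}{\kappa(\beta)}\,\frac{(c\sqrt t)^{-\beta}}{\sqrt{2t}} .
\]
Tonelli's theorem yields \eqref{eq:moment}.
\end{proof}

\begin{proposition}\label{prp:key}
Let $p,q:\D\to[0,\infty]$ be suprema of continuous seminorms. Suppose that for some $G>0$
\[
q(T_tg)\le G\,(2t)^{-1/2}p(g),\qquad g\in\dom(A^2),\ t>0.
\]
If a Poisson orbit satisfies $p(h(s))\le s^{-\beta}$ for all $s$, then $q(h(s))\le G\beta\kappa(\beta)\,s^{-\beta-1}$ for all $s$.
\end{proposition}

\begin{proof}
Let $0<\eps<s$ and apply \eqref{eq:par} to $g=h(\eps)$:
\[
h(s)=\int_0^\infty T_t\,h(\eps+c\sqrt t)\,d\mu_{s-\eps}(t).
\]
The integrand is bounded and continuous in $\D$, because $h(\eps)\in\dom(A^2)$. By Minkowski's inequality and \eqref{eq:moment},
\[
q(h(s))\le G\int_0^\infty\frac{(c\sqrt t)^{-\beta}}{\sqrt{2t}}\,d\mu_{s-\eps}(t)=G\beta\kappa(\beta)(s-\eps)^{-\beta-1}.
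\]
Let $\eps\to0$.
\end{proof}

\subsection*{The sharp inequalities}
Given $f\in\M$, write $u(s)=\partial_s^{k-1}P_sf$. Then $\|f\|_{\alpha,k}=\sup s^\beta\|u'(s)\|_\infty$ and $\|\R f\|_{\alpha,k}=\sup s^\beta\|u(s)\|_\Gamma$. For $s<S$ we have
\begin{equation}\label{eq:ftc}
\|u(s)\|_\Gamma\le\|u(S)\|_\Gamma+\int_s^S\|u'(r)\|_\Gamma\,dr .
\end{equation}

\begin{proof}[Proof of the inequalities in Theorem \ref{thm:A}]
(i) Suppose $\|f\|_{\alpha,k}\le1$. By Lemma \ref{lem:heat}, Proposition \ref{prp:key} applies to $h=u'$ with $p=\|\cdot\|_\infty$, $q=\|\cdot\|_\Gamma$ and $G=1$. Thus $\|u'(r)\|_\Gamma\le\beta\kappa(\beta)r^{-\beta-1}$. Lemma \ref{lem:heat} and \eqref{eq:sub} also give
\[
\|u(S)\|_\Gamma=\|P_{S/2}\,u(S/2)\|_\Gamma\lesssim S^{-1}\|u(S/2)\|_\infty\longrightarrow0\qquad(S\to\infty).
\]
Now \eqref{eq:ftc} gives $\|u(s)\|_\Gamma\le\kappa(\beta)s^{-\beta}$.

(ii) Suppose $\|\R f\|_{\alpha,k}\le1$. Apply Proposition \ref{prp:key} to $h=u$ with $p=\|\cdot\|_\Gamma$, $q(g)=\|Ag\|_\infty$ and $G=\sqrt N$. We get $\|u''(r)\|_\infty\le\sqrt N\beta\kappa(\beta)r^{-\beta-1}$. By \eqref{eq:an}, $u'(S)\to0$ as $S\to\infty$. Integrating gives $\|u'(s)\|_\infty\le\sqrt N\kappa(\beta)s^{-\beta}$.
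\end{proof}

Optimality is proved in Section \ref{sct:ex}.

\begin{remark}\label{rmk:G}
The proof of (i) shows that
\begin{equation}\label{eq:G}
\|T_tg\|_\Gamma\le G\,(2t)^{-1/2}\|g\|_\infty,\qquad g\in\dom(A^2),\ t>0,
\end{equation}
implies $\|\R\|_{\alpha,k}\le G\kappa(k-\alpha)$, with no curvature assumption. Also, Proposition \ref{prp:key} does not require the orbit to come from an element of $\M$. The bound therefore extends with the same constant to the weak-$*$ completion $\Lambda_\alpha^\circ$ of \cite{GP}. There $f$ is represented by the orbit $h=\partial_sP_sf$, and $\delta P_sf$ is defined as $-\int_s^\infty\delta h(r)\,dr$.
\end{remark}

\begin{remark}
As $\beta\to0$ we have $\kappa(\beta)\sim\sqrt{2/\pi}\,\beta^{-1}$, while $\kappa_1(\beta)\sim(2/\pi)\beta^{-1}$. Indeed, the expectation in \eqref{eq:kappa} equals $Z_\beta^{-1}r^{-\beta}\int_0^\infty y^\beta e^{-y/r-y^2/2}dy$. It is at most $\beta$ for $r\le1$ and at most $(1+o(1))\beta\sqrt{\pi/2}$ for $r\ge1$. The choice $r=1/\beta$ attains this asymptotically.
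\end{remark}

\subsection*{A necessary and sufficient condition}
In this subsection we make no curvature assumption.

\begin{proof}[Proof of Theorem \ref{thm:C}]
(i)$\Rightarrow$(iii). By \eqref{eq:an},
\[
\|P_sf\|_{\alpha,1}\le c_1\sup_{r>0}\frac{r^{1-\alpha}}{r+s}\,\|f\|_\infty\le c_1s^{-\alpha}\|f\|_\infty .
\]
Hence $s^{1-\alpha}\|P_{2s}f\|_\Gamma\le\|\R P_sf\|_{\alpha,1}\lesssim s^{-\alpha}\|f\|_\infty$.

(iii)$\Rightarrow$(ii). Every Poisson orbit satisfies $\|h(r)\|_\Gamma\lesssim r^{-1}\|h(r/2)\|_\infty$. So $\|u(S)\|_\Gamma\to0$ and $\|u'(r)\|_\Gamma\lesssim r^{-\beta-1}\|f\|_{\alpha,k}$, and \eqref{eq:ftc} applies. The implication (ii)$\Rightarrow$(i) is trivial.

(iii)$\Rightarrow$(iv). For $f\in\D$ and $0<\eps<s$, Taylor's formula in $\D$ reads
\[
P_\eps f=P_sf-(s-\eps)\,\partial_sP_sf+\int_\eps^s(r-\eps)\,P_rAf\,dr .
\]
By (iii) and \eqref{eq:an}, $\|P_\eps f\|_\Gamma\lesssim s^{-1}\|f\|_\infty+s\|Af\|_\infty$. Let $\eps\to0$, using Lemma \ref{lem:gamma}(ii), and take the infimum over $s$.

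(iv)$\Rightarrow$(iii). Apply (iv) to $P_sf$ and use $\|AP_sf\|_\infty\le c_2s^{-2}\|f\|_\infty$.

(iv)$\Rightarrow$(v). The space $\D$ is $*$-invariant. By Lemma \ref{lem:gamma}(i) and polarization it is an algebra, and $A(fg)=(Af)g+fAg-2\Gamma(f^*,g)$. The norm of an operator is at most twice its numerical radius. So Cauchy--Schwarz for the forms $\Gamma_\varphi$ gives
\[
\|\Gamma(f^*,g)\|_\infty\le2\|f^*\|_\Gamma\|g\|_\Gamma\lesssim\big(\|Af\|_\infty\|g\|_\infty\big)^{1/2}\big(\|f\|_\infty\|Ag\|_\infty\big)^{1/2},
\]
and (v) follows. Finally, (v) applied to $f^*f$ gives (iv) by Lemma \ref{lem:gamma}(i).
\end{proof}

\section{Examples}\label{sct:ex}

\subsection*{Euclidean spaces and optimality}
Let $\M_n=L^\infty(\RR^n;M_{2^n}(\CC))$ and $A=-\sum_j\partial_j^2$. The smooth functions whose derivatives of all orders $\ge0$ are integrable form a test algebra $\Ss_n$. Invariance under $A^{1/2}$ follows from $A^{1/2}f=\frac1{2\sqrt\pi}\int_0^\infty(f-T_tf)\,t^{-3/2}dt$. We have
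\[
\Gamma[f]=\sum_j|\partial_jf|^2,\qquad\Gamma^2[f]=\sum_{i,j}|\partial_i\partial_jf|^2\ge\frac1n|Af|^2 .
\]
So $\CDc(0,n)$ holds, and $\delta=\nabla$ satisfies the intertwining assumed in \cite{GP}. We give tuples of matrices the norm $\|\sum_j|a_j|^2\|^{1/2}$.

\begin{lemma}\label{lem:profile}
Let $\Phi$ be a scalar or matrix function on $\RR^n$, bounded together with all its derivatives, such that $A\Phi=\Phi$. Let $m(y)=\max\{1-|y|,0\}$ and
\[
f_L(x)=\frac1{Z_\beta}\int_0^\infty m\Big(\frac{\log\lambda}L\Big)\,\Phi(\lambda x)\,\lambda^{-\alpha-1}\,d\lambda .
\]
Then, as $L\to\infty$,
\[
\|f_L\|_{\alpha,k}\to\sup_x\big\|\EE\,\Phi(\xi x)\big\|,\qquad\|\R f_L\|_{\alpha,k}\to\sup_x\big\|\EE\,(\nabla\Phi)(\xi x)\big\|.
\]
\end{lemma}

\begin{proof}
Since $P_s\Phi(\lambda\,\cdot)=e^{-\lambda s}\Phi(\lambda\,\cdot)$, a change of variable gives
\[
s^\beta(-\partial_s)^kP_sf_L(x)=\EE\Big[m\Big(\frac{\log\xi-\log s}L\Big)\Phi\Big(\frac{\xi x}s\Big)\Big]
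=m\Big(\frac{\log s}L\Big)\,\EE\,\Phi\Big(\frac{\xi x}s\Big)+O(L^{-1}).
\]
The error is uniform in $x$ and $s$, because $m$ is even and $1$-Lipschitz and $\EE|\log\xi|<\infty$. The same formula holds for $s^\beta\nabla(-\partial_s)^{k-1}P_sf_L$, with $\nabla\Phi$ in place of $\Phi$. Take suprema.
\end{proof}

\begin{proof}[Proof of the optimality in Theorem \ref{thm:A}]
Let $n\ge3$, let $\omega$ be uniformly distributed on the unit sphere of $\RR^n$, and put
\[
Y_n=\sqrt n\,\omega_1,\qquad\psi_n(r)=\EE\big[Y_n\sin(rY_n)\big].
\]
The density $\rho_n$ of $Y_n$ is proportional to $(1-y^2/n)_+^{(n-3)/2}$. It converges pointwise to the standard Gaussian density $\rho$, and $\EE Y_n^2=1$. By Scheff\'e's lemma, $(1+y^2)\rho_n\to(1+y^2)\rho$ in $L^1$. Hence $\psi_n(r)\to re^{-r^2/2}$ uniformly in $r$, and
\begin{equation}\label{eq:an2}
a_n:=\sup_{r>0}\big|\EE\,\psi_n(r\xi)\big|\longrightarrow\kappa(\beta)^{-1}.
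\end{equation}

Choose anticommuting self-adjoint unitaries $\gamma_1,\dots,\gamma_n\in M_{2^n}(\CC)$ and write $\gamma(x)=\sum x_j\gamma_j$, so that $\gamma(x)^2=|x|^2$. Consider
\[
\Phi(x)=\sqrt n\,\EE\big[\gamma(\omega)\sin(x\cdot\omega)\big]=\psi_n\Big(\frac{|x|}{\sqrt n}\Big)\,\gamma\Big(\frac x{|x|}\Big),
\qquad\Psi(x)=\EE\cos(x\cdot\omega).
\]
Both satisfy the hypotheses of Lemma \ref{lem:profile}.

For $\Phi$ we have $\sup_x\|\EE\,\Phi(\xi x)\|=a_n$. Also $\partial_j\Phi(0)=\gamma_j/\sqrt n$, so $\|\nabla\Phi(0)\|=1$. Therefore $\|\R\|_{\alpha,k}\ge1/a_n$ on $\M_n$.

For $\Psi$ we have $\Psi(0)=1$ and $\nabla\Psi(x)=-n^{-1/2}\psi_n(|x|/\sqrt n)\,x/|x|$. So $\sup_x\|\EE(\nabla\Psi)(\xi x)\|=a_n/\sqrt n$, and the best constant in the reverse inequality on $\M_n$ is at least $\sqrt n/a_n$. By \eqref{eq:an2}, $\kappa(\beta)$ is optimal in both parts of the theorem.

All the functions $f_L$ used above are self-adjoint elements of the abelian von Neumann algebra
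\[
\N_n=\big\{a(|x|)+b(|x|)\,\gamma(x/|x|):a,b\in L^\infty(0,\infty)\big\}\cong L^\infty\big(\RR,|y|^{n-1}dy\big).
\]
Convolution with a radial kernel preserves radial functions and $O(n)$-equivariant vector fields. So the heat semigroup restricts to a Markovian semigroup on $\N_n$. It satisfies $\CDc(0,n)$, by Lemma \ref{lem:test} with the test algebra $\Ss_n\cap\N_n$. On $\bigoplus_n\N_n$ we therefore have a semigroup with $\Gamma^2\ge0$ whose Riesz transform has norm exactly $\kappa(k-\alpha)$ on real functions, for all $\alpha$ and $k$. It satisfies no reverse inequality.
\end{proof}

The semigroup on $\N_n$ is the rank-one Dunkl heat semigroup of multiplicity $(n-1)/2$. See \cite{LZ} for the $\Gamma^2$-calculus of such semigroups.

\subsection*{Riemannian manifolds}
Let $(M,V)$ be as in Theorem \ref{thm:B} and $\M=L^\infty(M,e^{-V}d\mathrm{vol})$. The semigroup is conservative \cite[Section 3.2]{BGL}, so $Av=-v$ has no nonzero bounded solution \cite[Section 8.4]{Gr}. Consequently $\D$ consists of all $f\in L^\infty$ with $Af\in L^\infty$ in the sense of distributions. By Lemma \ref{lem:gamma}(i), $\|f\|_\Gamma=\|\nabla f\|_\infty$ for smooth $f\in\D$. By elliptic regularity, Poisson orbits are smooth on $M\times(0,\infty)$.

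\begin{theorem}[Reflection coupling, {\cite{Ke,Cr}, \cite[Section 2.3]{Wa}}]\label{thm:coupling}
Assume $\Ric+\nabla^2V\ge0$ and let $x\ne y$. With respect to a common filtration, there are diffusions $X,Y$ with generator $-A$ started at $x,y$, and a Brownian motion $W$ with generator $d^2/dw^2$ started at $d(x,y)/2$, such that $d(X_t,Y_t)\le2W_t$ until $X$ and $Y$ meet, and $X_t=Y_t$ afterwards.
\end{theorem}

In particular $X$ and $Y$ have met by the time $W$ reaches $0$. Hence $\|\nabla T_tg\|_\infty\le(\pi t)^{-1/2}\|g\|_\infty$ for real $g$, and by subordination
\begin{equation}\label{eq:Pgrad}
\|\nabla P_sg\|_\infty\lesssim s^{-1}\|g\|_\infty .
\end{equation}

\begin{proposition}\label{prp:sector}
If a real Poisson orbit satisfies $\|h(s)\|_\infty\le s^{-\beta}$ for all $s$, then
\[
\|\nabla h(s)\|_\infty\le\beta\,\kappa_1(\beta)\,s^{-\beta-1}.
\]
\end{proposition}

\begin{proof}
Replacing $h$ by $h(\cdot+\eps)$ and then letting $\eps\to0$, we may assume that $h$ is bounded. Put
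\[
\vartheta_0=\frac{\pi}{2(1+\beta)},\qquad\Sigma=\{(w,s):0<w<s\tan\vartheta_0\},\qquad H(w,s)=\operatorname{Im}\,(s-iw)^{-\beta}.
\]
For $w=s\tan\vartheta$ we have $H=s^{-\beta}\cos^\beta\vartheta\,\sin\beta\vartheta$. So $H$ is harmonic and nonnegative in $\Sigma$, and it vanishes on the side $w=0$. Since $\beta\vartheta_0=\pi/2-\vartheta_0$, on the other side $\kappa_1(\beta)H=s^{-\beta}$.

Fix $s$ and $x,y$ with $(d(x,y)/2,s)\in\Sigma$. Take $X,Y,W$ from Theorem \ref{thm:coupling}, and an independent Brownian motion $B$ with generator $d^2/ds^2$ started at $s$. The planar Brownian motion $(W,B)$ leaves $\Sigma$ at a finite time $\theta$, and almost surely not through the vertex.

Since $\partial_s^2h=Ah$, the processes $h(X_t,B_t)$ and $h(Y_t,B_t)$, stopped at $\theta$, are bounded martingales. If $W_\theta=0$, then $X_\theta=Y_\theta$. On the other side of $\Sigma$ we use $|h(\cdot,B_\theta)|\le B_\theta^{-\beta}$. In both cases
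\[
|h(X_\theta,B_\theta)-h(Y_\theta,B_\theta)|\le2\kappa_1(\beta)\,H(W_\theta,B_\theta).
\]
The stopped process $H(W_t,B_t)$ is a nonnegative local martingale. By Fatou's lemma,
\[
|h(x,s)-h(y,s)|\le2\kappa_1(\beta)\,\EE H(W_\theta,B_\theta)\le2\kappa_1(\beta)\,H\big(d(x,y)/2,s\big).
\]
Divide by $d(x,y)$, let $y\to x$, and use $\partial_wH(0,s)=\beta s^{-\beta-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
\emph{The upper bound.} Apply Proposition \ref{prp:sector} to $h=u'$ and use \eqref{eq:ftc}. The term $\|u(S)\|_\Gamma$ tends to $0$ by \eqref{eq:Pgrad}.

\emph{The lower bound on the line.} Take $\Phi=\sin$ in Lemma \ref{lem:profile}. For $x=\tan\vartheta$ with $|\vartheta|<\pi/2$,
\[
\EE\sin(\xi x)=\operatorname{Im}\,(1-ix)^{-\beta}=\cos^\beta\vartheta\,\sin\beta\vartheta .
\]
This vanishes at $\vartheta=\pm\pi/2$. Its critical points are the zeros of $\cos((1+\beta)\vartheta)$, where its modulus is $\cos^{1+\beta}\vartheta$. So its maximum modulus is $\cos^{1+\beta}\vartheta_0=1/\kappa_1(\beta)$. Since $\Phi'(0)=1$, we get
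\begin{equation}\label{eq:line}
\|\R f_L\|_{\alpha,k}\big/\|f_L\|_{\alpha,k}\longrightarrow\kappa_1(\beta).
\end{equation}

\emph{The lower bound on $M$.} Let $0<\alpha<1$ and $k=1$. Fix $L$ and write $F=f_L=\int w(\lambda)\sin(\lambda\,\cdot)\,d\lambda$, where $w$ is continuous with compact support $K\subset(0,\infty)$. Let $Q_s$ be the Poisson semigroup of the line. Take normal coordinates $v$ at a point of $M$, and $\chi\in C_c^\infty(\RR^n)$ with $0\le\chi\le1$ and $\chi=1$ near $0$. For small $\eps$ define functions in $C_c^\infty(M)$ by
\[
g_\lambda(v)=\chi(v/\sqrt\eps)\sin(\lambda v_1/\eps),\qquad F_\eps=\int w(\lambda)\,g_\lambda\,d\lambda .
\]
Below, $C$ is independent of $\eps$, $s$, $t$ and $\lambda\in K$. The second-order coefficients of $A$ are Euclidean up to $O(|v|^2)$, and the first-order ones are locally bounded. Therefore $\|\eps^2Ag_\lambda-\lambda^2g_\lambda\|_\infty\le C\sqrt\eps$. By Duhamel's formula,
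\[
\big\|T_{\eps^2t}\,g_\lambda-e^{-\lambda^2t}g_\lambda\big\|_\infty\le C\sqrt\eps\int_0^te^{-\lambda^2r}dr\le C\sqrt\eps\,\min\{t,1\}.
\]
Now $P_{\eps s}=\int\phi_s(t)T_{\eps^2t}\,dt$ and $\min\{t,1\}\le t^{\alpha/2}$. By scaling, $\int|s\partial_s\phi_s(t)|\,t^{\alpha/2}dt=C_\alpha s^\alpha$, and $C_\alpha$ is finite because $\alpha<1$. So the error
\[
E(s)=P_{\eps s}F_\eps-\chi(v/\sqrt\eps)\,(Q_sF)(v_1/\eps)
\]
satisfies $\|E(s)\|_\infty\le C\sqrt\eps$ and $\|sE'(s)\|_\infty\le C\sqrt\eps\,s^\alpha$.

The second bound gives $\eps^\alpha\|F_\eps\|_{\alpha,1}\le\|F\|_{\alpha,1}+C\sqrt\eps$. Use the first at the points $v=\eps ae_1$ and $v=\eps be_1$, for fixed real $a\ne b$. For small $\eps$ these points are at distance $\eps|a-b|$ and the cutoff equals $1$ at both, so
\[
\liminf_{\eps\to0}\eps^\alpha\|\R F_\eps\|_{\alpha,1}\ge\liminf_{\eps\to0}s^{1-\alpha}\,\eps\|\nabla P_{\eps s}F_\eps\|_\infty\ge s^{1-\alpha}\,\frac{|Q_sF(a)-Q_sF(b)|}{|a-b|}.
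\]
The supremum of the right side over $a,b,s$ is $\|\R F\|_{\alpha,1}$. Thus the norm on $M$ is at least $\|\R F\|_{\alpha,1}/\|F\|_{\alpha,1}$, and \eqref{eq:line} finishes the proof.
\end{proof}

\begin{remark}
The bound for manifolds with $\Ric\ge0$ stated in the introduction of \cite{GP} should be read with the seminorm \eqref{eq:Rnorm}. It fails for any seminorm on vector fields that controls the metric H\"older seminorm of their length, such as the one defined by parallel transport.

Indeed, give $\CC$ the complete, positively curved metric $(1+|z|^2)^{-b}|dz|^2$ with $0<b<\alpha/(1+\alpha)$. Let $v_R=\chi(z/R)\operatorname{Re}z$ and $f_R=A^{1/2}v_R$. Then $\|v_R\|_\infty\lesssim R$ and $\|Av_R\|_\infty\lesssim R^{2b-1}$, so
\[
\|f_R\|_{\alpha,1}\lesssim\sup_{s>0}s^{1-\alpha}\min\{R^{2b-1},Rs^{-2}\}=R^{b-\alpha(1-b)}\longrightarrow0\qquad(R\to\infty).
\]
By \cite[Theorem 4.3]{GP}, the metric H\"older seminorm of $f_R$ also tends to $0$. But for large $R$ the field $\R f_R=\nabla v_R$ has length $(1+|z|^2)^{b/2}$ on the unit disc, which is a fixed nonconstant function.
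\end{remark}

\subsection*{Semigroups without curvature bounds}
Three examples show the scope of Theorem \ref{thm:C}.

\emph{Sublaplacians.} On a connected Lie group of polynomial growth, the heat kernel $h_t$ of a H\"ormander system $(X_j)$ of invariant vector fields satisfies $\|X_jh_t\|_1\lesssim t^{-1/2}$, by \cite{SC}. So \eqref{eq:G} holds and $\R$ is bounded on all the H\"older classes. This includes the Heisenberg group, where $\Gamma^2\ge0$ fails.

\emph{The heat gradient bound is not necessary.} On $\RR$ with the weight $\varrho(x)=\max\{1,e^x\}$, let $Af=-\varrho^{-1}(\varrho f')'$. The drift is bounded, so the semigroup is conservative and $\|f\|_\Gamma=\|f'\|_\infty$. Given real $f\in\D$, $x\in\RR$ and $r>0$, pick $y\in(x-r,x)$ with $|f'(y)|\le2\|f\|_\infty/r$. Integrating $(\varrho f')'$ over $[y,x]$ and using that $\varrho$ is nondecreasing gives
\[
|f'(x)|\le2\|f\|_\infty/r+r\|Af\|_\infty .
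\]
So condition (iv) of Theorem \ref{thm:C} holds. On the other hand, for $0<\nu\le1$ put $z=i\nu-\nu^2$ and $a=(1+i\nu+\sqrt z)/(1+2i\nu)$, with $\operatorname{Re}\sqrt z>0$. Define
\[
g(x)=e^{\sqrt z\,x}\quad(x\le0),\qquad g(x)=ae^{i\nu x}+(1-a)e^{-(1+i\nu)x}\quad(x\ge0).
\]
This function is $C^1$, is bounded uniformly in $\nu$, and satisfies $Ag=-zg$. For $t=\nu^{-2}$ we get $|(T_tg)'(0)|=e^{-1}|z|^{1/2}\ge e^{-1}t^{-1/4}$. Hence \eqref{eq:G} fails for every $G$.

\emph{Some hypothesis is necessary.} For $j\ge1$, give $\{-1,0,1\}$ masses proportional to $(j^2,1,j^2)$ and the symmetric generator
\[
Af(\pm1)=f(\pm1)-f(0),\qquad Af(0)=j^2\big(2f(0)-f(1)-f(-1)\big).
\]
The function $f(x)=x$ satisfies $Af=f$ and $\Gamma[f](0)=j^2$, so $\|\R\|_{\alpha,k}\ge j$. The direct sum over $j$, with total masses $2^{-j}$, is a Markovian semigroup on a probability space. The finitely supported functions form a test algebra, and $\|\R\|_{\alpha,k}=\infty$ for all $\alpha$ and $k$.

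\subsection*{Open Problems}
Two finer constants are not determined here.
\begin{enumerate}[label={\bf(P.\arabic*)},leftmargin=1.5cm]
\item Theorem \ref{thm:A} is sharp over all dimensions. What are the best constants under $\CDc(0,N)$ for a fixed finite $N$?
\item For complex functions in Theorem \ref{thm:B}, the norm $\|\R\|_{\alpha,1}$ lies between $\kappa_1(1-\alpha)$ and $\sqrt2\,\kappa_1(1-\alpha)$. Is it the same for all these manifolds in dimension at least two?
\end{enumerate}

\begin{thebibliography}{ACDH}
\small
\bibitem[ACDH]{ACDH} P. Auscher, T. Coulhon, X. T. Duong, S. Hofmann, Riesz transform on manifolds and heat kernel regularity, \emph{Ann. Sci. \'Ecole Norm. Sup.} 37 (2004).
\bibitem[BGL]{BGL} D. Bakry, I. Gentil, M. Ledoux, \emph{Analysis and geometry of Markov diffusion operators}, Springer, 2014.
\bibitem[BL]{BL} D. Bakry, M. Ledoux, A logarithmic Sobolev form of the Li--Yau parabolic inequality, \emph{Rev. Mat. Iberoam.} 22 (2006).
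\bibitem[BW]{BW} R. Ba\~nuelos, G. Wang, Sharp inequalities for martingales with applications to the Beurling--Ahlfors and Riesz transforms, \emph{Duke Math. J.} 80 (1995).
\bibitem[BCS]{BCS} A. Bendikov, L. Chen, L. Saloff-Coste, Riesz transform, function spaces and their applications on infinite dimensional compact groups, arXiv:2504.15718.
\bibitem[CDLY]{CDLY} P. Chen, X. T. Duong, J. Li, L. Yan, Riesz transforms on complete Riemannian manifolds for $p>2$, arXiv:2611.35488.
\bibitem[CJLL]{CJLL} R. Chen, R. Jiang, B. Li, H.-Q. Li, The Coulhon--Duong conjecture for the Riesz transform on complete Riemannian manifolds, arXiv:2609.23503.
\bibitem[CD]{CD} T. Coulhon, X. T. Duong, Riesz transform and related inequalities on noncompact Riemannian manifolds, \emph{Comm. Pure Appl. Math.} 56 (2003).
\bibitem[CS]{CS} T. Coulhon, A. Sikora, Riesz meets Sobolev, \emph{Colloq. Math.} 118 (2010).
\bibitem[Cr]{Cr} M. Cranston, Gradient estimates on manifolds using coupling, \emph{J. Funct. Anal.} 99 (1991).
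\bibitem[Da]{Da} B. Davis, On the $L^p$ norms of stochastic integrals and other martingales, \emph{Duke Math. J.} 43 (1976).
\bibitem[GP]{GP} A. Gonz\'alez-P\'erez, H\"older classes via semigroups and Riesz transforms, arXiv:1904.10332.
\bibitem[Gr]{Gr} A. Grigor'yan, \emph{Heat kernel and analysis on manifolds}, AMS/IP, 2009.
\bibitem[HJ]{HJ} G. Hong, Y. Jing, Campanato spaces via quantum Markov semigroups on finite von Neumann algebras, arXiv:2409.14414.
\bibitem[HJL]{HJL} G. Hong, Y. Jing, P. Li, Campanato spaces via quantum semigroups, arXiv:2609.22898.
\bibitem[IM]{IM} T. Iwaniec, G. Martin, Riesz transforms and related singular integrals, \emph{J. Reine Angew. Math.} 473 (1996).
\bibitem[Ke]{Ke} W. S. Kendall, Nonnegative Ricci curvature and the Brownian coupling property, \emph{Stochastics} 19 (1986).
\bibitem[LZ]{LZ} H. Li, M. Zhao, Dimension-free square function estimates for Dunkl operators, \emph{Math. Nachr.} 296 (2023).
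\bibitem[Pi]{Pi} S. K. Pichorides, On the best values of the constants in the theorems of M. Riesz, Zygmund and Kolmogorov, \emph{Studia Math.} 44 (1972).
\bibitem[SC]{SC} L. Saloff-Coste, Analyse sur les groupes de Lie \`a croissance polyn\^omiale, \emph{Ark. Mat.} 28 (1990).
\bibitem[Sh]{Sh} L. A. Shepp, A first passage problem for the Wiener process, \emph{Ann. Math. Statist.} 38 (1967).
\bibitem[St]{St} E. M. Stein, \emph{Singular integrals and differentiability properties of functions}, Princeton University Press, 1970.
\bibitem[Wa]{Wa} F.-Y. Wang, \emph{Analysis for diffusion processes on Riemannian manifolds}, World Scientific, 2014.
\end{thebibliography}

\end{document}
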